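\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title[Exponential convergence of hitting measures]
{Exponential convergence of hitting measures by averaging along leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic $C^1$ diffeomorphism that factors over Anosov and has $c$-mostly contracting center. Ures, Viana, Yang, Yang proved that the points where the iterates of a strong-unstable plaque hit a cross-section equidistribute exponentially fast. We give a short proof, in which their large deviations estimates and their coupling algorithm are replaced by one averaging operator and the Arzel\`a--Ascoli theorem. Their other three main theorems follow as well, the finiteness of the ergodic decomposition under weaker hypotheses.
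\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Part of the entropy of a partially hyperbolic diffeomorphism is produced along its strong-unstable leaves. This part, the \emph{$u$-entropy}, has its origin in the work of Ledrappier, Young~\cite{LeY85}. It obeys a variational principle, due to Hu, Hua, Wu~\cite{HHW17}: its supremum over the invariant measures is the rate at which volume grows inside the leaves.

Ures, Viana, Yang, Yang~\cite{UVYY1,UVYY2} studied the maximizing measures for diffeomorphisms that factor over a linear Anosov map. They showed that each one induces an invariant transverse measure of the strong-unstable foliation, in the sense of Plante~\cite{Pla75} and Bowen, Marcus~\cite{BoM77}. When the center exponents are negative, this transverse measure describes, up to an exponentially small error, how an iterated plaque hits a cross-section. That is the central theorem of \cite{UVYY2}. Its proof combines a large deviations principle, stable manifolds, the minimality theorem of \cite{UVYY1}, and a recursive coupling with stopping times modelled on Young~\cite{You99} and Dolgopyat~\cite{Dol00}.

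Our purpose is to give a proof that needs none of these four tools. It rests on three observations:
\begin{itemize}
\item the leaves are the orbits of a continuous group of translations $T_t$, and an $f$-invariant measure has maximal $u$-entropy exactly when these translations preserve it;
\item for large $N$ and random $t$, the map $f^N\circ T_t$ contracts on average a small power of the distance between nearby pieces of leaves;
\item averaging over $t$ makes functions equicontinuous, and the equality case of Jensen's inequality forces the limit functions to be locally constant.
\end{itemize}

An example to keep in mind is a partially hyperbolic skew-product $f(a,y)=(Aa,F_a(y))$ on $\TT^2\times S^1$. There $T_t$ is the linear flow in the unstable direction of $A$, lifted to the strong-unstable leaves. It sends fibers to fibers, but when $f$ is only $C^1$ it need not be Lipschitz on them, so it might seem to destroy any contraction gained from $f^N$. The remedy is to measure the distance between two points of a fiber by the largest distance between their images under $T_t$, $|t|\le 1$. Since $f^{-N}$ shrinks leaves, the derivative of $f^N$ alone controls how this quantity evolves.

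The ingredients have classical sources. Parametrizing unstable leaves so that the dynamics acts linearly goes back to Margulis and to Marcus~\cite{Mar75}, and Coud\`ene~\cite{Cou09} combined such a parametrization with Arzel\`a--Ascoli to prove unique ergodicity of horocycle flows. Contraction on average of a small power of the distance is the method of Le~Page~\cite{LeP82}. The closest work on that side is Barrientos, Malicet~\cite{BaM24}, who derive quasi-compactness from negative exponents for random Lipschitz maps; see \cite{BMNNT25} for Markovian noise, and Alves, Bahsoun~\cite{AlB26} for skew-products with fibers that contract on average. The way we treat small and large distances together resembles the weak Harris theorem of Hairer, Mattingly, Scheutzow~\cite{HMS11}, and the study of limit functions is in the spirit of Rosenblatt~\cite{Ros64}. We borrow ideas from these works, but use none of their theorems.

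\section{Statement of main results}\label{s.statement}

The setting is that of \cite{UVYY2}. Let $f$ be a $C^1$ diffeomorphism of a compact manifold $M$, with a dominated splitting $TM=E^{cs}\oplus E^{uu}$ such that $\|Df^{-1}\mid_{E^{uu}}\|\le\omega<1$, and with invariant foliations $\cF^{cs}$ and $\cF^{uu}$ tangent to the two bundles. We always assume that $f$ \emph{factors over Anosov}: there are a hyperbolic automorphism $A$ of $\TT^d$ and a continuous surjection $\pi:M\to\TT^d$ for which
\begin{enumerate}
\item[(H1)] $\pi\circ f=A\circ\pi$;
\item[(H2)] on every leaf of $\cF^{uu}$, the map $\pi$ is a homeomorphism onto an unstable leaf of $A$;
\item[(H3)] the image of every leaf of $\cF^{cs}$ is a stable leaf of $A$.
\end{enumerate}
An invariant probability measure $\mu$ has \emph{maximal $u$-entropy} if its entropy along $\cF^{uu}$ is the largest possible; all we need to know about this notion is in Proposition~\ref{p.quoted}. The map $f$ has \emph{$c$-mostly contracting center} if each ergodic measure of maximal $u$-entropy has only negative Lyapunov exponents along $E^{cs}$.

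Fix a Markov partition $\{\cR_i\}$ of $A$ into small rectangles, and put $\cM_i=\pi^{-1}(\cR_i)$. The \emph{plaque} $\xi^u_i(x)$ of $x\in\cM_i$ is the part of $\cF^{uu}(x)$ that projects to $W^u_{\mathrm{loc}}(\pi x)\cap\cR_i$. A \emph{cross-section} is a Borel set $S\subset\cM_i$ that meets each plaque at most once and lies in an embedded $C^1$ submanifold with tangent spaces complementary to $E^{uu}$. It is \emph{complete} if it is compact and meets every plaque of $\cM_i$. A measure $\mu$ on $M$ projects to the measure
$$
\hat\mu_S(Z)=\mu\Big(\bigcup_{q\in Z}\xi^u_i(q)\Big),\qquad Z\subset S.
$$
The theorems are lettered as in \cite{UVYY2}, and Theorem~\ref{main.B} is the principal one.

\begin{main}[Transverse measures]\label{main.A}
There are constants $c_i>0$ such that $\tau_\mu=\{c_i\hat\mu_S:S\subset\cM_i\}$ is an invariant transverse measure of $\cF^{uu}$ whenever $\mu$ has maximal $u$-entropy.
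\end{main}

In the next three statements, $f$ has $c$-mostly contracting center, $\mu$ is a measure of maximal $u$-entropy, and $\Lambda=\supp\mu$.

\begin{main}[Exponential convergence]\label{main.B}
Suppose that $\Lambda$ is connected. Let $S\subset\cM_j$ be a complete cross-section and $\hat\varphi:S\to\RR$ be H\"older. Then there are $C>0$ and $\rho<1$ such that
$$
\bigg|\frac{1}{\#(f^n(\xi)\cap S)}\sum_{q\in f^n(\xi)\cap S}\hat\varphi(q)
-\frac{1}{\hat\mu_S(S)}\int\hat\varphi\,d\hat\mu_S\bigg|\le C\rho^n
$$
for all large $n$ and all plaques $\xi=\xi^u_i(x)$ with $x\in\Lambda\cap\cM_i$.
\end{main}

\begin{main}[Decay of correlations]\label{main.C}
Suppose that $\Lambda$ is connected. For each $\gamma\in(0,1]$ there is $\rho<1$ such that all $\gamma$-H\"older functions $\varphi,\psi$ on $M$ satisfy
$$
\int(\varphi\circ f^n)\,\psi\,d\mu=\int\varphi\,d\mu\int\psi\,d\mu+O(\rho^n).
$$
\end{main}

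\begin{main}[Ergodic decomposition]\label{main.D}
The transverse measure $\tau_\mu$ is a finite sum of ergodic invariant transverse measures.
\end{main}

\begin{remark}
The statements in \cite{UVYY2} assume in addition that $\mu$ is ergodic and, in Theorem~\ref{main.B}, that $\hat\varphi$ is supported inside $S$. For Theorem~\ref{main.D} they also require a splitting $E^{ss}\oplus E^c\oplus E^{uu}$ for which $\pi$ is a fiber bundle with compact center leaves as fibers.
\end{remark}

\begin{remark}
That $S$ meets every plaque is a convention made in \cite[Section~4]{UVYY2} and used in the proof of Theorem~B there. Some such convention is necessary. Indeed, deleting the countable set $\bigcup_nf^n(\xi)$ from one half of $S$ changes the denominator, but neither $\hat\mu_S$ nor the sums for a function supported in the other half. Smaller cross-sections are discussed in Remark~\ref{r.smaller}.
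\end{remark}

Section~\ref{s.prelim} introduces the translations and states the one result that we import, beyond textbook material. Theorem~\ref{main.A} is proved in Section~\ref{s.A}. In Section~\ref{s.B} we deduce Theorem~\ref{main.B} from an averaging lemma, whose proof occupies Section~\ref{s.averaging}. The same lemma gives Theorems~\ref{main.C} and~\ref{main.D} in Sections~\ref{s.C} and~\ref{s.D}.

\section{Preliminaries}\label{s.prelim}

Let $\RR^d=E\oplus E'$ be the splitting into the unstable and stable spaces of $A$. Give $E$ a Euclidean norm with $|A^{-1}t|\le\sigma|t|$ for some $\sigma<1$, and let $B$ be its closed unit ball. We write $|V|$ for the Lebesgue measure of $V\subset E$, and $\vol$ for the Haar measure of $\TT^d$. The value of the constant $C$ may change from line to line.

\subsection{Markov partitions}

Each rectangle has the form $\cR_i=a_i+U_i+U_i'$, where $U_i\subset E$ and $U_i'\subset E'$ are small compact sets with non-empty interior. We scale the norm so that every $U_i$ has diameter at most $1$. For $x\in\cM_i$, let $u_i(x)\in U_i$ be the unstable coordinate of $\pi x$.

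We use two classical properties (see Bowen~\cite{Bow75}). The union $\partial\cR$ of the boundaries of the rectangles is the union of a compact forward invariant set and a compact backward invariant set. Moreover, under $\vol$ the itineraries form a stationary irreducible finite Markov chain.

\begin{lemma}\label{l.thin}
There is $\beta\in(0,1]$ such that, for all $i$, all $\eps\in(0,1]$ and all measures $\mu$ with $\pi_*\mu=\vol$,
$$
|\partial U_i+\eps B|\le C\eps^\beta
\quad\text{and}\quad
\mu\{x:d(x,\partial\cM_i)\le\eps\}\le C\eps^\beta .
$$
\end{lemma}

\begin{proof}
We may take $\eps$ small. Fix a cylinder of positive volume at positive distance from $\partial\cR$. A point $\eps$-close to $\partial\cR$ avoids this cylinder during its first $c\log(1/\eps)$ forward iterates, or as many backward iterates, for a constant $c>0$. In an irreducible finite Markov chain, the probability of avoiding a given admissible word decays exponentially with time. So the $\eps$-neighborhood of $\partial\cR$ has volume at most a power of $\eps$. The first bound follows by Fubini.

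The second follows because $\pi(\partial\cM_i)\subset\partial\cR$ and $\pi$ is H\"older. To see the latter, let $d(x,y)\le\eps$. As $f^{\pm1}$ are Lipschitz, $d(f^nx,f^ny)\le\sqrt\eps$ for $|n|\le c\log(1/\eps)$, with another $c>0$. The $A$-orbits of $\pi x$ and $\pi y$ then stay close during that time, and hyperbolicity bounds $d(\pi x,\pi y)$ by a power of $\eps$.
\end{proof}

\subsection{Translations along the leaves}

For $t\in E$, let $T_tx$ be the point of $\cF^{uu}(x)$ that projects to $\pi x+t$. By (H1) and (H2), this defines a free action of $E$ whose orbits are the strong-unstable leaves, and
\begin{equation}\label{eq.commute}
f\circ T_t=T_{At}\circ f,
\qquad
\xi^u_i(x)=\{T_tx: u_i(x)+t\in U_i\}.
\end{equation}
Let $d^{uu}$ and $d^{cs}$ be the distances along the leaves, taken to be infinite between different leaves, and define
$$
D(x,y)=\sup_{s\in B}d^{cs}(T_sx,T_sy)\in[0,\infty].
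$$
This function is lower semicontinuous, by the next lemma, and $D\ge d$.

If $x$ and $y$ are close, the local leaves $\cF^{uu}_{\mathrm{loc}}(x)$ and $\cF^{cs}_{\mathrm{loc}}(y)$ meet at a single point $[x,y]$, and $d^{cs}([x,y],y)\le Cd(x,y)$. Let $v(x,y)$ be the $E$-component of the short vector $\pi y-\pi x$. Since $\pi$ sends local leaves into local leaves,
\begin{equation}\label{eq.bracket}
[x,y]=T_{v(x,y)}x .
\end{equation}
In particular, nearby points lie on the same local center-stable leaf exactly when $v(x,y)=0$. Hence the level sets of $u_i$ are complete cross-sections.

\begin{lemma}\label{l.action}
\begin{enumerate}
\item The action is continuous, and $d^{uu}(x,T_tx)\to0$ uniformly as $t\to0$. In particular, $d^{uu}(x,T_tx)$ is bounded on $M\times B$.
\item Given $\eta>0$, for all sufficiently close $x,y$ there is $t\in E$ with $|t|<\eta$ and $D(T_tx,y)<\eta$.
\end{enumerate}
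\end{lemma}

\begin{proof}
Let $r>0$ be small. On the compact set $K=\{(x,y):d^{uu}(x,y)\le r\}$ we have $y=T_{v(x,y)}x$. So $(x,y)\mapsto(x,v(x,y))$ is a continuous injection of $K$, and has a continuous inverse. By compactness, there is $c>0$ such that $|v(x,y)|>c$ when $d^{uu}(x,y)=r$. By (H2), the map $t\mapsto T_tx$ is continuous in the leaf, and so $d^{uu}(x,T_tx)<r$ for $|t|\le c$. Thus on $M\times cB$ that inverse is $(x,t)\mapsto(x,T_tx)$. Together with the group law, this gives (1).

For (2), take $t=v(x,y)$. By (1), the points $T_sx$ and $T_sy$ are close, uniformly in $s\in B$. Also $v(T_sx,T_sy)=t$, so that $T_sT_tx=[T_sx,T_sy]$. Therefore $D(T_tx,y)\le C\sup_{s\in B}d(T_sx,T_sy)$, which tends to zero with $d(x,y)$.
\end{proof}

\subsection{$c$-Gibbs $u$-states}

The \emph{reference measure} of a plaque is normalized Lebesgue measure in the parameter $t$ of \eqref{eq.commute}. A \emph{$c$-Gibbs $u$-state} is an $f$-invariant probability measure whose conditional measures on the plaques of each $\cM_i$ are the reference measures. The next result involves no assumption on the center exponents.

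\begin{proposition}[{\cite[Theorem~B, Corollary~3.5, Proposition~4.1]{UVYY1}}]\label{p.quoted}
The measures of maximal $u$-entropy are precisely the $c$-Gibbs $u$-states. If $\mu$ is one of them, then so is almost every ergodic component of $\mu$, and $\pi_*\mu=\vol$.
\end{proposition}

\subsection{Invariant transverse measures}

An \emph{invariant transverse measure} is a non-zero family $\tau=\{\tau_S\}$ of measures on the cross-sections such that $g_*\tau_S=\tau_{S'}$ for every strong-unstable holonomy $g:S\to S'$. It is \emph{ergodic} if, in every decomposition $\tau=\tau'+\tau''$ into invariant transverse measures, both terms are multiples of $\tau$.

\section{Proof of Theorem~\ref{main.A}}\label{s.A}

We take $c_i=1/|U_i|$. The theorem is the combination of the two lemmas below. The first is the usual flow box description of invariant measures.

\begin{lemma}\label{l.box}
Let $\nu$ be a $T$-invariant probability measure. Then the measures $\tau_S=c_i\hat\nu_S$, $S\subset\cM_i$, form an invariant transverse measure. On each Borel subset of $E\times S$ where $H(t,q)=T_tq$ is injective, $H$ carries $dt\times\tau_S$ to $\nu$. The conditional measures of $\nu$ on the plaques are the reference measures.
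\end{lemma}

\begin{proof}
Since $S$ meets each plaque at most once, $H$ is injective on $W\times S$ for every ball $W\subset E$ of small radius. Hence $G\mapsto\int\#(G\cap H^{-1}x)\,d\nu(x)$ is a measure on $E\times S$, finite on bounded sets. It is invariant under translations of $E$, and so it equals $dt\times\tau_S$ for some finite measure $\tau_S$.

A holonomy $g:S\to S'$ has the form $g(q)=T_{r(q)}q$. The shear $(t,q)\mapsto(t-r(q),g(q))$ does not change the value of $H$, so it sends $dt\times\tau_S$ to $dt\times\tau_{S'}$. Thus $g_*\tau_S=\tau_{S'}$.

Finally, $H$ maps $\{(t,q):u_i(q)+t\in U_i\}$ bijectively onto the union of the plaques through $S$. This gives $\hat\nu_S=|U_i|\tau_S$ and, when $S$ is complete, the claim about conditional measures.
\end{proof}

\begin{lemma}\label{l.invariant}
An $f$-invariant probability measure $\mu$ has maximal $u$-entropy if and only if it is $T$-invariant.
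\end{lemma}

\begin{proof}
The `if' part follows from Lemma~\ref{l.box} and Proposition~\ref{p.quoted}. Conversely, let $\mu$ have maximal $u$-entropy. By Proposition~\ref{p.quoted}, the overlaps of the $\cM_i$ are null sets, and $\mu$ is an average of reference measures. So the total variation $e(t)=\|(T_t)_*\mu-\mu\|$ is at most $\max_i|U_i\triangle(U_i+t)|/|U_i|$, which tends to $0$ with $t$. But $e(t)=e(A^{-n}t)$ for all $n$, by \eqref{eq.commute}. Hence $e(t)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main.B}}\label{s.B}

From now on $f$ has $c$-mostly contracting center and $\mu$ has maximal $u$-entropy. The support $\Lambda$ is invariant under $f$ and $T$. For $L\subset\Lambda$, let $\mu_L$ be the normalized restriction of $\mu$ to $L$. For a Borel function $\varphi$ on $M$, put
$$
\|\varphi\|_\gamma=\sup|\varphi|+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{D(x,y)^\gamma}.
$$
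As $D\ge d$, this is at most the usual $\gamma$-H\"older norm. The next lemma is the core of the paper, and will be proved in Section~\ref{s.averaging}.

\begin{lemma}[Averaging Lemma]\label{l.averaging}
There are a finite partition of $\Lambda$ into compact $T$-invariant sets $L$, and probability measures $\lambda_n$ on $A^nB$, with the following property. For each $\gamma\in(0,1]$ there are $C>0$ and $\rho<1$ such that
$$
\Big|\int\varphi(T_sz)\,d\lambda_n(s)-\int\varphi\,d\mu_L\Big|\le C\rho^n\|\varphi\|_\gamma
$$
for every $L$, every $z\in L$, every $n\ge0$ and every bounded Borel function $\varphi$.
\end{lemma}

In Theorem~\ref{main.B} the set $\Lambda$ is connected, so $L=\Lambda$ and $\mu_L=\mu$. We may assume that $\hat\varphi$ is $\gamma$-H\"older and $|\hat\varphi|\le1$. Let $p:\cM_j\to S$ be the projection along plaques. As in \cite[Section~6]{UVYY2}, define $\varphi=\hat\varphi\circ p$ on $\cM_j$ and $\varphi=0$ elsewhere, so that $\int\varphi\,d\mu=\int\hat\varphi\,d\hat\mu_S$. We first check that the jump of $\varphi$ at $\partial\cM_j$ is harmless.

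\begin{lemma}\label{l.cutoff}
There is $\rho_1<1$ such that $\big|\int\varphi(T_sz)\,d\lambda_m(s)-\int\varphi\,d\mu\big|\le C\rho_1^m$ for all $z\in\Lambda$ and $m\ge0$.
\end{lemma}

\begin{proof}
We have $d(q,p(w))\le Cd(q,w)$ for $q\in S$ and $w\in\cM_j$. Indeed, it suffices to consider $w$ near $q$. Then $p(w)$ is near $q$, because $p$ has compact graph and so is continuous. In a chart, the vector $w-p(w)$ is almost tangent to $E^{uu}$, and $p(w)-q$ is almost tangent to the submanifold containing $S$. By transversality, both are bounded by a multiple of the length of their sum.

Let $x,y\in\cM_j$ with $D(x,y)$ small, and write $p(x)=T_tx$ with $t\in B$. By \eqref{eq.bracket} we have $u_j(x)=u_j(y)$, so $T_ty\in\xi^u_j(y)$. Taking $q=T_tx$ and $w=T_ty$ gives $d(p(x),p(y))\le CD(x,y)$. As $\varphi$ is bounded, it follows that
\begin{equation}\label{eq.holder}
|\varphi(x)-\varphi(y)|\le CD(x,y)^\gamma\quad\text{for all }x,y\in\cM_j .
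\end{equation}

For $\eps\in(0,1]$, put $\chi=\max\{0,1-d(\cdot,\partial\cM_j)/\eps\}$ and $\varphi^\pm=(1-\chi)\varphi\pm\chi$. Then $\varphi^-\le\varphi\le\varphi^+$, and $\int(\varphi^+-\varphi^-)\,d\mu\le C\eps^\beta$ by Lemma~\ref{l.thin}. Moreover $\|\varphi^\pm\|_\gamma\le C/\eps$, by \eqref{eq.holder} and because $1-\chi(x)\le d(x,y)/\eps$ when $x\in\cM_j$ and $y\notin\cM_j$. Applying Lemma~\ref{l.averaging} to $\varphi^\pm$ bounds the difference in the statement by $C(\rho^m/\eps+\eps^\beta)$. Take $\eps=\rho^{m/2}$.
\end{proof}

Now we count intersections. By \eqref{eq.commute},
$$
f^n(\xi)=\{T_tz:t\in V\},\quad\text{where } z=f^n(x)\in\Lambda\text{ and }V=A^n(U_i-u_i(x)).
$$
Let $m=\lfloor n/2\rfloor$ and $\Gamma=\partial V+A^mB$. By Lemma~\ref{l.thin},
\begin{equation}\label{eq.collar}
|\Gamma|/|V|=|\partial U_i+A^{m-n}B|/|U_i|\le C\sigma^{\beta n/2}.
\end{equation}
We estimate $I=\int_V\varphi(T_tz)\,dt$ in two ways.

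For $s\in A^mB$ we have $V\triangle(V+s)\subset\Gamma$, so $I$ differs from $\int_V\varphi(T_sT_tz)\,dt$ by at most $|\Gamma|$. Integrating with respect to $\lambda_m$ and using Lemma~\ref{l.cutoff} at each point $T_tz$,
\begin{equation}\label{eq.first}
\Big|I-|V|\int\hat\varphi\,d\hat\mu_S\Big|\le|\Gamma|+C\rho_1^m|V| .
\end{equation}

On the other hand, $\{t:T_tz\in\cM_j\}$ is a disjoint union of translates of $U_j$, one for each plaque of $\cM_j$ in the leaf of $z$. Each translate contains exactly one parameter of a point $q\in S$, and $\varphi(T_tz)=\hat\varphi(q)$ on the whole translate. Those translates that meet both $V$ and its complement lie in $\partial V+B\subset\Gamma$. Therefore
\begin{equation}\label{eq.second}
\Big|I-|U_j|\sum_{q\in f^n(\xi)\cap S}\hat\varphi(q)\Big|\le|\Gamma| .
\end{equation}

By \eqref{eq.collar}, \eqref{eq.first} and \eqref{eq.second}, there is $\rho_2<1$ such that, uniformly in $\xi$,
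\begin{equation}\label{eq.count}
\frac{|U_j|}{|V|}\sum_{q\in f^n(\xi)\cap S}\hat\varphi(q)=\int\hat\varphi\,d\hat\mu_S+O(\rho_2^n).
\end{equation}
This applies also to $\hat\varphi=1$, whose integral is $\hat\mu_S(S)=\vol(\cR_j)>0$. Dividing one estimate by the other gives Theorem~\ref{main.B}.

\begin{remark}\label{r.smaller}
Let $S$ be any compact cross-section, and $\cN$ be the union of the plaques through it. Suppose that $\mu(\cN)>0$ and that the $\eps$-neighborhood of $\partial\cN$ has measure $O(\eps^b)$ for some $b>0$. Then the same proof, with $\cN$ in place of $\cM_j$, gives Theorem~\ref{main.B} for $S$.
\end{remark}

\section{Proof of the averaging lemma}\label{s.averaging}

Let $\kappa$ be normalized Lebesgue measure on $\frac12B$. Translating $\kappa$ by a vector $s$ changes it by at most $C|s|$ in total variation.

\subsection{Contraction on average}

Consider the continuous functions
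$$
b_n(x)=\log\|Df^n\mid_{E^{cs}_x}\|
\quad\text{and}\quad
\ell_n(x)=1+\max_{s\in B}b_n(T_{A^{-n}s}x).
$$
The hypothesis on the exponents is used only in the next lemma, a variant of \cite[Proposition~8.1]{UVYY2}.

\begin{lemma}\label{l.negative}
If $n$ is large, then $\int\ell_n(T_tx)\,d\kappa(t)<0$ for every $x\in M$.
\end{lemma}

\begin{proof}
Suppose that this fails at a point $x_n$, for infinitely many $n$. Along a subsequence, the measures
$$
\nu_n=\frac1n\sum_{k=0}^{n-1}\int\delta_{f^kT_tx_n}\,d\kappa(t)
$$
converge to an $f$-invariant probability measure $\nu$. Applying $T_s$ to the $k$th term amounts to translating $\kappa$ by $A^{-k}s$. So $\|(T_s)_*\nu_n-\nu_n\|\le C|s|/n$, and $\nu$ is $T$-invariant. By Lemma~\ref{l.invariant} and Proposition~\ref{p.quoted}, almost all ergodic components of $\nu$ have maximal $u$-entropy, and hence negative exponents along $E^{cs}$. Thus $\psi=b_m/m$ satisfies $\int\psi\,d\nu<0$ for some $m$.

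Cutting an orbit into blocks of length $m$ in the $m$ possible ways, subadditivity gives $b_n\le\sum_{k<n}\psi\circ f^k+C$. For $s\in B$, the distance from $f^kx$ to $f^kT_{A^{-n}s}x=T_{A^{k-n}s}f^kx$ tends to zero uniformly as $n-k\to\infty$. Since $\psi$ is uniformly continuous, $\ell_n\le\sum_{k<n}\psi\circ f^k+o(n)$ uniformly on $M$. Therefore
$$
0\le\frac1n\int\ell_n(T_tx_n)\,d\kappa(t)\le\int\psi\,d\nu_n+o(1),
$$
which contradicts $\int\psi\,d\nu<0$.
\end{proof}

Fix such an integer $N$, with $\sigma^N\le\frac12$, and put
$$
g_t=f^N\circ T_t .
$$
These maps preserve $\mu$. Fix $\delta\in(0,1]$ such that $|b_N(x)-b_N(y)|\le1$ whenever $d(x,y)\le\delta$. Let $D(x,y)<\delta$, $t\in\frac12B$ and $s\in B$. Then $T_sg_t=f^NT_{t'}$ with $t'=t+A^{-N}s\in B$. The points $T_{t'}x$ and $T_{t'}y$ are joined by a center-stable path of length at most $D(x,y)$, along which $b_N\le\ell_N(T_tx)$. Applying $f^N$ to this path and taking the supremum over $s$,
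$$
D(g_tx,g_ty)\le e^{\ell_N(T_tx)}D(x,y).
$$
Now $e^{\alpha\ell_N}=1+\alpha\ell_N+O(\alpha^2)$ as $\alpha\to0$. By Lemma~\ref{l.negative} and compactness, we can fix $\alpha\in(0,\gamma]$ and $\theta<1$ with $\int e^{\alpha\ell_N(T_tx)}\,d\kappa(t)\le\theta$ for all $x$. So the function $\Delta=(D/\delta)^\alpha$ satisfies
\begin{equation}\label{eq.contraction}
\int\Delta(g_tx,g_ty)\,d\kappa(t)\le\theta\,\Delta(x,y)
\quad\text{whenever }\Delta(x,y)<1 .
\end{equation}
In particular, for each such pair,
\begin{equation}\label{eq.one}
\Delta(g_tx,g_ty)\le\theta\,\Delta(x,y)\quad\text{for some }t\in\tfrac12B .
\end{equation}

Let $\sim$ be the smallest equivalence relation on $\Lambda$ such that $x\sim T_tx$ for all $t$, and $x\sim y$ when $D(x,y)<\delta$. By Lemma~\ref{l.action}(2), its classes $L$ are open in $\Lambda$. Hence they are compact and finite in number; they form the partition in the statement. (For Theorems~\ref{main.B} and~\ref{main.C} there is just one class.) By \eqref{eq.commute} and \eqref{eq.one}, $x\sim y$ implies $f^Nx\sim f^Ny$. As $f^N$ is a bijection of $\Lambda$, it permutes the classes, and so does every $g_t$.

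\subsection{The averaging operator}

Define
$$
P\varphi(x)=\int\varphi(g_tx)\,d\kappa(t).
$$
Let $\cK$ be the set of Borel functions $\varphi:\Lambda\to[-\frac12,\frac12]$ that have zero $\mu$-integral on each class and satisfy $|\varphi(x)-\varphi(y)|\le\Delta(x,y)$ for all $x,y\in\Lambda$. The last condition is automatic when $\Delta(x,y)\ge1$. By \eqref{eq.contraction}, every $\varphi\in\cK$ satisfies
\begin{equation}\label{eq.gain}
|P\varphi(x)-P\varphi(y)|\le\theta\,\Delta(x,y)\quad\text{whenever }\Delta(x,y)<1 .
\end{equation}
Since the $g_t$ preserve $\mu$ and permute the classes, it follows that $P\cK\subset\cK$.

\begin{lemma}\label{l.gap}
There is $m\ge1$ such that $P^m\cK\subset\theta\cK$.
\end{lemma}

\begin{proof}
For $\varphi\in\cK$, translating $\kappa$ shows that $|P\varphi(T_sx)-P\varphi(x)|\le C|s|$. Together with \eqref{eq.gain} and Lemma~\ref{l.action}(2), this makes $P\cK$ equicontinuous. By Arzel\`a--Ascoli, the uniform closures of the sets $P^m\cK$, $m\ge1$, form a decreasing sequence of compact subsets of $\cK\cap C^0(\Lambda)$. Each is mapped by $P$ onto the next, so their intersection $\Omega$ satisfies $P\Omega=\Omega$. We claim that $\Omega=\{0\}$.

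Choose $\psi_0\in\Omega$ with the largest $L^2(\mu)$-norm, and then $\psi_k\in\Omega$ with $P\psi_{k+1}=\psi_k$ for $k\ge0$. As the $g_t$ preserve $\mu$,
$$
\iint\big(\psi_{k+1}(g_tx)-\psi_k(x)\big)^2\,d\kappa(t)\,d\mu(x)
=\int\psi_{k+1}^2\,d\mu-\int\psi_k^2\,d\mu .
$$
So the norms do not decrease with $k$, and by maximality they are all equal. The integrand is continuous, and hence vanishes on the support of $\kappa\times\mu$:
\begin{equation}\label{eq.rigid}
\psi_{k+1}(g_tx)=\psi_k(x)\quad\text{for all }x\in\Lambda\text{ and }t\in\tfrac12B .
\end{equation}

This has two consequences. First, $\psi_0(T_tx)=\psi_1(g_0T_tx)=\psi_1(g_tx)=\psi_0(x)$ for $t\in\frac12B$, so $\psi_0$ is $T$-invariant. Second, let $\Delta(x,y)<1$. Applying \eqref{eq.one} $k$ times in succession, we reach a pair $x_k,y_k$ with $\Delta(x_k,y_k)\le\theta^k$, and \eqref{eq.rigid} gives
$$
|\psi_0(x)-\psi_0(y)|=|\psi_k(x_k)-\psi_k(y_k)|\le\theta^k .
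$$
As $k$ is arbitrary, $\psi_0(x)=\psi_0(y)$. Thus $\psi_0$ is constant on each class, and the constant is zero because $\psi_0\in\cK$. By the choice of $\psi_0$, this proves the claim.

By compactness, there is $m\ge1$ such that $\sup|P^m\varphi|\le\theta/2$ for all $\varphi\in\cK$. Together with \eqref{eq.gain}, applied to $P^{m-1}\varphi$, this says that $P^m\varphi\in\theta\cK$.
\end{proof}

We can now prove Lemma~\ref{l.averaging}. By linearity, Lemma~\ref{l.gap} gives $\sup|P^k\psi|\le\theta^{\lfloor k/m\rfloor}$ for $\psi\in\cK$. Given $\varphi$ with $\|\varphi\|_\gamma\le1$, let $\bar\varphi$ be equal to $\int\varphi\,d\mu_L$ on each class $L$. Points with $\Delta<1$ lie in the same class and satisfy $D^\gamma\le\Delta$. So $(\varphi-\bar\varphi)/4\in\cK$, and
\begin{equation}\label{eq.decay}
\sup_\Lambda|P^k(\varphi-\bar\varphi)|\le4\,\theta^{\lfloor k/m\rfloor}.
\end{equation}
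By \eqref{eq.commute}, $g_{t_1}\circ\cdots\circ g_{t_k}=T_s\circ f^{kN}$ with $s=A^Nt_1+\dots+A^{kN}t_k$. Take $k=\lfloor n/N\rfloor$, and let $\lambda_n$ be the law of $s$ when $t_1,\dots,t_k$ are independent with law $\kappa$. Since $\sigma^N\le\frac12$, this measure is carried by $A^{kN}B\subset A^nB$. Evaluating \eqref{eq.decay} at $f^{-kN}z$, we get
$$
\Big|\int\varphi(T_sz)\,d\lambda_n(s)-\bar\varphi(z)\Big|\le4\,\theta^{\lfloor k/m\rfloor}.
$$
Neither the classes nor the $\lambda_n$ depend on $\gamma$. This proves Lemma~\ref{l.averaging}, with $\rho=\theta^{1/(mN)}$, and with it Theorem~\ref{main.B}.

\section{Proof of Theorem~\ref{main.C}}\label{s.C}

We may assume that $\int\varphi\,d\mu=0$. Let $m=\lfloor n/2\rfloor$. Since $\mu$ is invariant under $f$ and $T$,
$$
\int(\varphi\circ f^n)\,\psi\,d\mu=\iint\varphi(T_sz)\,\psi(f^{-n}T_sz)\,d\lambda_m(s)\,d\mu(z).
$$
For $s\in A^mB$, the points $f^{-m}T_sz$ and $f^{-m}z$ are at bounded $d^{uu}$-distance, by \eqref{eq.commute} and Lemma~\ref{l.action}(1). Hence $d(f^{-n}T_sz,f^{-n}z)\le C\omega^{n-m}$, and replacing $\psi(f^{-n}T_sz)$ with $\psi(f^{-n}z)$ causes an error $O(\omega^{\gamma n/2})$. After this replacement the inner integral is $O(\rho^m)$, by Lemma~\ref{l.averaging}. This proves the theorem.

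\section{Proof of Theorem~\ref{main.D}}\label{s.D}

Each $\mu_L$ is $T$-invariant, so Lemma~\ref{l.box} associates to it an invariant transverse measure $\tau_{\mu_L}$. As $\tau_\mu=\sum_L\mu(L)\,\tau_{\mu_L}$, it suffices to show that each $\tau_{\mu_L}$ is ergodic.

Suppose that $\tau_{\mu_L}=\tau'+\tau''$. For each cross-section $S$ and each ball $W\subset E$ of small radius, transport $dt\times\tau'_S$ to the box $H(W\times S)$. Where two boxes overlap, the change of coordinates is piecewise a shear over a holonomy, as in the proof of Lemma~\ref{l.box}. Since $\tau'$ is invariant, the two measures agree there. Finitely many boxes cover $M$, so we obtain a measure $\nu\le\mu_L$ on $M$. It is $T$-invariant, because $T_s$ acts on boxes by translating $W$.

Integrate the inequality of Lemma~\ref{l.averaging} with respect to $d\nu(z)$, and let $n\to\infty$. This gives $\int\varphi\,d\nu=\nu(L)\int\varphi\,d\mu_L$ for every Lipschitz function $\varphi$. Hence $\nu=\nu(L)\mu_L$, and so $\tau'=\nu(L)\tau_{\mu_L}$. The theorem follows.

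\end{document}
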